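\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\topr}{\overset{P}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Oracle Property with Sparse Incidental Parameters:\\ The Full Range of Sparsity and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear regression with $n$ observations, $d$ structural parameters and at most $s$ nonzero incidental parameters. Fan, Tang and Shi proved an oracle property for this model when $d^5\log d=o(n)$ and all but a few of the nonzero incidental parameters are very large. We construct an estimator with the oracle property whenever $s+d=o(n)$, and we show that no estimator has it outside this range. The incidental parameters may have any magnitudes, the errors need only a finite variance, and the standardized marginals of the covariates need only be uniformly square integrable. For regular designs the estimator stays equivalent to oracle least squares with an intercept when $d/n$ tends to a constant below $1/2$. For Gaussian data its distance from the oracle has the optimal order $\sqrt{(s/n)\log(n/s)}$ standard errors. Finally, for symmetric sub-Gaussian designs in which only an unknown fraction $\alpha$ of the responses is reliable, we obtain confidence intervals of optimal length once $n\gtrsim d/\alpha^2$. Xie, Gao and Lafferty required $n\gtrsim d^2/\alpha^4$ and asked whether the quadratic dependence on $d$ is necessary.
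\end{abstract}

\section{Introduction}

It has been known since \citet{NS} that parameters attached to single observations can ruin the estimation of parameters shared by all observations. Sparsity offers a way out. Consider the model
\begin{equation}\label{model}
Y_i=\mu_i^\star+X_i^T\beta^\star+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $\beta^\star\in\R^d$ is the \emph{structural} parameter and the deterministic vector $\mu^\star\in\R^n$ of \emph{incidental} parameters has at most $s$ nonzero entries. The covariates have covariance matrix $\Sigma$ and the errors have variance $\sigma^2$. An oracle who knows $\mu^\star$ would use
\[
\hat\beta^{O}=(X^TX)^{-1}X^T(Y-\mu^\star).
\]
An estimator has the \emph{oracle property} if its linear contrasts obey the classical normal approximation for $\hat\beta^O$, with mean $\beta^\star$ and covariance $\sigma^2\Sigma^{-1}/n$.

\citet{FTS} minimize $\|Y-\mu-X\beta\|^2+2\lambda\|\mu\|_1$, which amounts to Huber regression (see also \citealp{SO}). They also study a two-step estimator that refits on the observations with $\hat\mu_i=0$. They prove the oracle property for fixed $d$ and for diverging $d$ (Theorems 3.3, 3.5, 4.3 and 4.5 of the arXiv version). The results for diverging $d$ require $d^5\log d=o(n)$. They also require a gap: each nonzero $\mu_i^\star$ is either at most the maximal noise level or of larger order than $\lambda$, and only $o(\sqrt{n/d})$ of them may be of the first kind. Their confidence regions need $d^8\log^2d=o(n)$.

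Other work relaxes some of these conditions at the expense of others. \citet{Bey} needs no gap and lets $\mu_i^\star$ depend on $X_i$, but takes $d$ fixed and $s=o(\sqrt n)$. The classical theory of $M$-estimation for general designs needs $d$ to be at most a fractional power of $n$ \citep{Por,Mam,HS}. Limit theorems with $d$ proportional to $n$ are available for Gaussian designs \citep{BSZ} and for designs built from independent entries \citep{EK}. Those of \citet{LBE} and \citet{Lou} allow other designs, but they assume a strongly convex loss, which does not tolerate arbitrary outliers, and they center the estimator at its own mean. In the literature on oblivious outliers, \citet{DNS} obtain the optimal $\ell_2$ rate $\sqrt{d/(\alpha^2n)}$ when a fraction $\alpha$ of the responses is reliable. For a single coefficient, \citet{XGL} obtain confidence intervals of optimal length for symmetric sub-Gaussian designs when $n\gtrsim d^2/\alpha^4$. They leave open whether $d^2$ can be improved.

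Our main result is that the oracle property is attainable \emph{if and only if} $s+d=o(n)$ (Theorems \ref{main} and \ref{nec}). It needs no gap, no symmetry and no moment of order above two. We use a new, randomized estimator, since the two estimators of \citet{FTS} can fail inside this range (Proposition \ref{bias}). We also find the optimal order of the distance to the oracle, and we show that the intervals sought by \citet{XGL} exist once $n\gtrsim d/\alpha^2$.

Two devices drive the proofs. The first is to add to each term of a robust loss a linear function with a uniformly distributed slope. Random linear terms are familiar as objective perturbation in differential privacy \citep{CMS}. Here they serve another purpose: some value of each slope deletes its observation exactly, and this yields a dimension-free logarithmic Sobolev inequality for the fit, however large the outliers are. The second device removes bias. Differencing pairs of observations is a classical way to make the noise symmetric (\citealp{HP}; see also \citealp{XGL}), but disjoint pairs lose half of the information. We difference along three perfect matchings whose union is an expander, and recombine the results with no asymptotic loss.

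Section \ref{sec2} describes the assumptions and the estimator. Section \ref{sec3} gives the oracle property and its converse. Section \ref{sec4} lets $d$ be proportional to $n$, and Section \ref{sec5} drops sparsity. Section \ref{sec6} lists what remains open. The proofs are in the appendix.

\section{Model and Method}\label{sec2}

In (\ref{model}) the $X_i$ are i.i.d.\ with mean zero and covariance $\Sigma\succ0$, and $X$ is the matrix with rows $X_i^T$. The errors are i.i.d., independent of $X$, with a fixed law of mean zero and variance $\sigma^2\in(0,\infty)$. Everything else may depend on $n$. The integer $s\ge1$ is an upper bound on the number $\|\mu^\star\|_0$ of nonzero incidental parameters. We write $\|\cdot\|$ for the Euclidean or operator norm, $Z_i=\Sigma^{-1/2}X_i$ and $\|a\|_*=(a^T\Sigma^{-1}a)^{1/2}$. As in \citet{FTS}, ``wpg1'' means with probability tending to one. The design is \emph{sub-Gaussian} if $P(|u^TZ_1|>x)\le2e^{-x^2/K^2}$ for a fixed $K$, all $x>0$ and all unit vectors $u$.

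\begin{description}
\item[Assumption (A):] One of the following holds.
\begin{description}
\item[(A1)] $\lim_{K\to\infty}\sup_n\sup_{\|u\|=1}\E(u^TZ_1)^21\{|u^TZ_1|>K\}=0$.
\item[(A2)] For some $b_n$ with $b_n^2\log n=o(n)$, we have $nP(\|Z_1\|>b_n)\to0$ and\\ $\sup_{\|u\|=1}\E(u^TZ_1)^21\{\|Z_1\|>b_n\}\to0$.
\end{description}
\item[Assumption (B):] The threshold $\lambda$ satisfies $\lambda\to\infty$ and $\lambda^2s/n\to0$.
\end{description}

Assumption (B) can be met whenever $s=o(n)$, for instance by $\lambda=(n/s)^{1/4}$. Assumption (A) covers all designs in the oracle theorems of \citet{FTS}. Indeed, (A1) is automatic when the law of $X_1$ is fixed. For diverging $d$, their Assumptions (D$'$) and (E) give $\E\|Z_1\|^4=O(d^2)$. By Markov's inequality, (A2) then holds with any $d\sqrt n\ll b_n^2\ll n/\log n$, and such $b_n$ exist as soon as $d\log n=o(\sqrt n)$.

Let $\rho(x)=\sqrt{1+x^2}$. Let $y\in\R^N$, and let $D$ be an $N\times d$ matrix of rank $d$ with rows $D_j^T$. The \emph{tilted fit} of $y$ on $D$ is
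\begin{equation}\label{tilt}
\check\beta=\argmin_{b\in\R^d}\sum_{j=1}^N\bigl\{\rho(y_j-D_j^Tb)+\zeta_j(y_j-D_j^Tb)\bigr\},
\end{equation}
where the $\zeta_j$ are i.i.d.\ uniform on $(-1,1)$ and independent of the data. The objective is smooth, strictly convex and coercive, so $\check\beta$ exists and is unique. Let $T_\lambda(x)=\mathrm{sign}(x)(|x|-\lambda)_+$ act coordinatewise.

For $m=2N$, fix three perfect matchings of $\{1,\dots,m\}$ and orient their edges. Let $\Delta_k$ be the $N\times m$ matrix that maps a vector to its differences along the edges of the $k$th matching. We choose the matchings so that $L=\sum_{k=1}^3\Delta_k^T\Delta_k$ satisfies
\begin{equation}\label{gap}
u^TLu\ge\|u\|^2/6\qquad\text{for all }u\perp\one .
\end{equation}
This is possible: for every even $m$ there is a union of three perfect matchings whose second largest adjacency eigenvalue is at most $2\sqrt2<3-1/6$ \citep{MSS}. Three independent random matchings also satisfy (\ref{gap}) wpg1 \citep{Fri}. The estimator $\tilde\beta$ is computed as follows.

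\begin{description}
\item[Step 0:] Shuffle the observations uniformly at random and keep the first $m=2\lfloor n/2\rfloor$. In the next two steps, $X$ and $Y$ refer to the observations kept.
\item[Step 1:] For $k=1,2,3$, compute the tilted fit $\check\beta^{(k)}$ of $\Delta_kY$ on $\Delta_kX$, its residual vector $r^{(k)}=\Delta_k(Y-X\check\beta^{(k)})$, and $\hat\delta^{(k)}=T_\lambda(r^{(k)})$.
\item[Step 2:] Put $\tilde\mu=L^+\sum_k\Delta_k^T\hat\delta^{(k)}$, where $L^+$ is the pseudoinverse. Let $\tilde\beta$ be the slope in the least squares regression of $Y-\tilde\mu$ on $X$ and an intercept.
\end{description}
If some $\Delta_kX$ has rank below $d$, set $\tilde\beta=0$. Step 1 estimates the differences $\Delta_k\mu^\star$, and Step 2 recovers $\mu^\star$ from them up to an additive constant.

For heavy-tailed covariates we need a variant of Step 0. Define
\[
\theta(D)=\inf_{b\ne0}\frac{\|Db\|_1}{\sqrt N\,\|Db\|},
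\]
with $\theta(D)=0$ if $D$ has rank below $d$. The \emph{screened} estimator takes $m$ to be the largest even integer not exceeding $n-n(d/n)^{1/4}$. After the shuffle, it keeps an ordered $m$-tuple of distinct observations that maximizes $\min_k\theta(\Delta_kX)$, with ties broken lexicographically. This choice does not use the responses. We do not claim that it can be computed efficiently.

\section{Asymptotic Properties}\label{sec3}

Let $X_c$ be the column-centered matrix of the covariates kept in Step 0, and put
\[
\hat\sigma^2=m^{-1}\sum_{j=1}^N\min\{(r^{(1)}_j)^2,\lambda^2\}.
\]

\begin{thm}[Oracle Property]\label{main}
Suppose that $d=o(n)$ and that Assumptions (A) and (B) hold. Use the screened estimator under (A1) and the unscreened one under (A2). Then, for every deterministic sequence $a\in\R^d\setminus\{0\}$,
\[
\frac{\sqrt n\,a^T(\tilde\beta-\hat\beta^O)}{\|a\|_*}\topr0
\qquad\text{and}\qquad
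\frac{a^T(\tilde\beta-\beta^\star)}{\hat\sigma\{a^T(X_c^TX_c)^{-1}a\}^{1/2}}\tod N(0,1).
\]
If $q$ is fixed and the $q\times d$ matrices $A_n$ satisfy $A_n\Sigma^{-1}A_n^T\to G$, then
\[
\sqrt n\,A_n(\tilde\beta-\beta^\star)\tod N(0,\sigma^2G).
\]
Under (A1), screening may be omitted if $\|\sum_iZ_iZ_i^T\|\le Cn$ wpg1 for a constant $C$. This includes all sub-Gaussian designs and all designs with a fixed law.
\end{thm}

The theorem holds along every sequence of parameters. The convergence is therefore uniform in $\beta^\star$ and over $\|\mu^\star\|_0\le s$. Wald intervals are valid under the same conditions as the limit law.

\subsection{Necessity of the Conditions}

\begin{thm}[Lower Bound]\label{nec}
Let the covariates and errors be Gaussian, and let $\nu=(n-s-d+1)_+$. For every possibly randomized estimator $\hat t$, every $a\neq 0$ and every $x>0$,
\[
\sup_{\beta^\star,\ \|\mu^\star\|_0\le s}P\bigl(\sqrt n\,|\hat t-a^T\beta^\star|>x\sigma\|a\|_*\bigr)\ \ge\ P\bigl(|g|>x\sqrt{\chi^2_\nu/n}\bigr),
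\]
where $g\sim N(0,1)$ is independent of $\chi_\nu^2$ and $\chi^2_0=0$. Consequently, no estimator has the oracle property uniformly in the parameters unless $s+d=o(n)$.
\end{thm}

The next result shows that Theorem \ref{main} is false for the penalized estimators, even with a sub-Gaussian design and bounded errors.

\begin{prop}[Bias of the Penalized Estimators]\label{bias}
Let $X_i=(\eta_i,\sqrt2\,1\{\eta_i=1\}g_i^T)^T$, where $\eta_i$ is a random sign and $g_i\sim N(0,I_{d-1})$ is independent of it. Let $|\epsilon_i|\le1$, and let $\mu^\star$ have $s$ entries equal to one and the rest zero. Suppose that $d\to\infty$, $d\log n=o(n)$, $s=o(n)$ and $\lambda\ge3$. If $\hat\beta$ is the one-step or the two-step estimator of \citet{FTS}, then
\[
\sqrt n(\hat\beta_1-\hat\beta^O_1)=-\{1+o_P(1)\}\,sd/n^{3/2}+o_P(1).
\]
\end{prop}

\begin{rem}[On the Regularization Parameter]
Assumption (B) uses a bound $s$ on the sparsity. When the error law is unknown, some such knowledge is unavoidable. Take $d=1$, $X_i\sim N(0,1)$ and $\beta^\star=0$. Suppose that a single estimator satisfies $\sqrt n\,\hat t\tod N(0,\sigma^2)$ for every fixed error law and every sequence with $\|\mu^\star\|_0=o(n)$. Let $F_k$ be the law of $g+U_k$, where $g\sim N(0,1)$ and the independent variable $U_k$ equals $\pm\sqrt k$ with probability $1/(2k)$ each and $0$ otherwise. With errors from $F_k$ and $\mu^\star=0$, the law of $\sqrt n\,\hat t$ tends to $N(0,2)$ along a sufficiently fast sequence $n=n_k$. The same data arise from $N(0,1)$ errors and a random $\mu^\star$ with $\|\mu^\star\|_0\le n_k/\sqrt k$ wpg1. So the limit is also $N(0,1)$, a contradiction.
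\end{rem}

\section{Proportionally Many Structural Parameters}\label{sec4}

When $d/n\not\to0$, the oracle itself no longer has covariance $\sigma^2\Sigma^{-1}/n$. One can still try to match it. In this section $n=2N$ is even, and $\hat\beta^{c}$ is the slope in the regression of $Y-\mu^\star$ on $X$ and an intercept. Write
\[
w^c=X_c(X_c^TX_c)^{-1}a,\qquad w^O=X(X^TX)^{-1}a,
\]
so that $\sigma\|w^c\|$ and $\sigma\|w^O\|$ are the standard errors of $a^T\hat\beta^c$ and $a^T\hat\beta^O$.

We begin with a result for fixed designs, on which Theorem \ref{main} also rests. It uses the following condition on a sequence of $N\times d$ matrices $D$ of rank $d$.
\begin{description}
\item[Assumption (C):] Either \textbf{(C1)} $\theta(D)\ge\theta$ for a constant $\theta>0$, or \textbf{(C2)} $h\log N\to0$, where $h$ is the largest diagonal entry of $D(D^TD)^{-1}D^T$.
\end{description}
Condition (C1) says that the column space has bounded distortion. Its role in robust regression was identified by \citet{DNS}.

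\begin{thm}[Distance to the Oracle]\label{fixed}
Let $X$ be deterministic, let each $\Delta_kX$ satisfy Assumption (C), and omit Step 0. Let $\mu^\star$ be an exchangeable random vector, independent of the errors, with $\|\mu^\star\|_0\le s=o(n)$. Then, for all deterministic sequences $a$ and $\lambda\ge1$,
\begin{equation}\label{rate}
a^T(\tilde\beta-\hat\beta^c)=O_P\bigl(\|w^c\|\sqrt{r_n}\bigr),\qquad
r_n=\frac{\lambda^2s}{n}+\E\epsilon_1^21\{|\epsilon_1|\ge\lambda/4\}+e^{-c\lambda^2},
\end{equation}
where $c>0$ depends only on $\theta$ and $\sigma$. In particular, $r_n\to0$ under Assumption (B).
\end{thm}

We return to random designs and deterministic $\mu^\star$.

\begin{cor}[Proportional Dimension]\label{prop}
Let the design be sub-Gaussian, and let the variables $u^TZ_1$, $\|u\|=1$, have uniformly bounded densities. Let $s=o(n)$ and $\lambda\ge1$.
\begin{enumerate}
\item[(1)] If $\limsup d/n<1/2$, then (\ref{rate}) holds for the unscreened estimator.
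\item[(2)] Suppose that $X_1$ and $-X_1$ have the same law and that $\limsup d/n<1$. Let $\check\beta$ be the tilted fit of $Y$ on $X$, and let $\bar\beta=(X^TX)^{-1}X^T\{Y-T_\lambda(Y-X\check\beta)\}$. Then $a^T(\bar\beta-\hat\beta^O)=O_P(\|w^O\|\sqrt{r_n})$.
\end{enumerate}
\end{cor}

For sub-Gaussian errors, $\lambda=C\sqrt{\log(n/s)}$ with $C$ large gives $r_n=O\{(s/n)\log(n/s)\}$. This order is optimal, including the logarithm.

\begin{thm}[Optimality of the Distance]\label{second}
Let the covariates and errors be Gaussian, $d<n$, $s\to\infty$ and $s=o(n)$. There is an absolute constant $c>0$ such that, for every $a\ne0$,
\[
\liminf_{n\to\infty}\ \inf_{\hat t}\sup_{\|\mu^\star\|_0\le s}P\Bigl(|\hat t-a^T\hat\beta^O|>c\,\sigma\|w^O\|\sqrt{(s/n)\log(n/s)}\Bigr)\ge\frac12,
\]
even if $\beta^\star$ is known. The same holds with $\hat\beta^c$ and $w^c$ in place of $\hat\beta^O$ and $w^O$.
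\end{thm}

\section{Non-Sparse Incidental Parameters}\label{sec5}

We now allow almost all responses to be corrupted. Write $Y=X\beta^\star+z$ and condition on $z=\mu^\star+\epsilon$, so that $z$ is an arbitrary fixed vector.

To build an interval we use the convex hull construction of \citet{KBW}. Given $\gamma\in(0,1)$, draw at random $M=\lceil\log_2(2/\gamma)\rceil$ disjoint batches of $\lfloor n/M\rfloor$ observations. Compute the tilted fit $\check\beta^{[l]}$ of $Y$ on $X$ within batch $l$, and put
\[
\mathcal I=\bigl[\min_l a^T\check\beta^{[l]},\ \max_l a^T\check\beta^{[l]}\bigr].
\]
Set $\mathcal I=\R$ if the design of some batch has rank below $d$.

\begin{thm}[Confidence Intervals under Heavy Contamination]\label{dense}
Let the design be sub-Gaussian with constant $K$, and let $X_1$ and $-X_1$ have the same law. Then $P(a^T\beta^\star\in\mathcal I)\ge1-\gamma$ for all $n$, $d$ and $z$. Suppose further that $|z_i|\le1$ for at least $\alpha n$ indices $i$.
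\begin{enumerate}
\item[(1)] There are $c,C>0$, depending only on $K$, such that if $\alpha^2n\ge Cd$, the tilted fit of $Y$ on $X$ satisfies
\[
P\Bigl(|a^T(\check\beta-\beta^\star)|>\frac{Cx\|a\|_*}{\alpha\sqrt n}\Bigr)\le2e^{-x^2}+Ce^{-c\alpha^2n}\qquad\text{for all }x>0.
\]
\item[(2)] There is $C'$, depending only on $K$ and $\gamma$, such that if $\alpha^2n\ge C'd$, the length of $\mathcal I$ is at most $C'\|a\|_*/(\alpha\sqrt n)$ with probability at least $1-\gamma$.
\end{enumerate}
\end{thm}

The procedure does not use $\alpha$. In the model of \citet{XGL}, the $z_i$ are i.i.d.\ from $(1-\varepsilon)N(0,1)+\varepsilon Q$ with $Q$ arbitrary. One may then take $\alpha=(1-\varepsilon)/2$ outside an event of probability $e^{-c(1-\varepsilon)n}$. Their design assumption implies ours and makes $\|\Sigma^{-1}\|$ bounded. Hence $\mathcal I$ has the length $O\{(1-\varepsilon)^{-1}n^{-1/2}\}$ that they identify as optimal, with their condition $d^2\le cn(1-\varepsilon)^4$ weakened to $d\le cn(1-\varepsilon)^2$.

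\section{Conclusion and Discussion}\label{sec6}

In model (\ref{model}), the oracle property can be attained exactly when $s+d=o(n)$. Partial consistency thus does not depend on locating the nonzero incidental parameters. It is enough that the errors made in estimating them are centered and nearly uncorrelated.

Three questions remain open here. First, for asymmetric designs we match $\hat\beta^c$ only when $d/n$ stays below $1/2$, because a matching has $n/2$ edges. We do not know whether the range extends to $1$. Second, we have no efficient algorithm for the screening used with the heaviest-tailed designs. Third, the linear dependence on $d$ in Theorem \ref{dense} is necessary by Theorem \ref{nec}, but we have not shown that the factor $\alpha^{-2}$ multiplying $d$ is necessary for a single contrast.

\appendix
\section{Appendix}

We use the following standard facts.
\begin{description}
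\item[(F1)] \citep[Chapters 3, 4 and 6]{BLM}. Let $R$ be a function of independent variables. Then $\Var R\le\sum_j\E(R-R_j)^2$ whenever $R_j$ does not depend on the $j$th variable. For $R\ge0$, the entropy $\Ent R=\E R\log R-\E R\log\E R$ is at most $\sum_j\E\Ent_jR$, where $\Ent_j$ acts on the $j$th variable alone. If $R$ is bounded and $\Ent e^{\tau R}\le A\tau^2\E e^{\tau R}$ for all $\tau$, then $P(|R-\E R|>x)\le2e^{-x^2/(4A)}$.
\item[(F2)] \citep{Tro}. Let $H$ be a sum of independent positive semidefinite $p\times p$ matrices of norm at most $h$, and let $\E H\succeq\nu I$. Then $P\{\lambda_{\min}(H)\le(1-x)\nu\}\le p\,e^{-x^2\nu/(2h)}$ for $0<x<1$.
\item[(F3)] \citep[Theorem 4.6.1]{Ver}. If an $N\times p$ matrix has i.i.d.\ centered isotropic sub-Gaussian rows, then with probability at least $1-2e^{-x^2}$ all its singular values are within $C(\sqrt p+x)$ of $\sqrt N$. Here $C$ depends only on the sub-Gaussian constant.
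\item[(F4)] Let $f_K(x)=\min(x^2,K^2)$, and let $U_1,\dots,U_N$ be i.i.d.\ random vectors. Symmetrization and contraction \citep[Chapter 11]{BLM} give
\[
\E\sup_{\|b\|=1}\Bigl|\frac1N\sum_jf_K(b^TU_j)-\E f_K(b^TU_1)\Bigr|\le8K\sqrt{\E\|U_1\|^2/N}.
\]
\end{description}

Throughout, $\xi_1,\xi_2,\dots$ are i.i.d.\ random signs, independent of $\zeta$. Note that $|\rho'|<1$ and that $\rho''(x)=(1+x^2)^{-3/2}$ decreases in $|x|$. If $y=D\beta^\star+z$ in (\ref{tilt}), then $\check v=D(\check\beta-\beta^\star)$ minimizes
\[
\ell(v)=\sum_j\{\rho(z_j-v_j)-\zeta_jv_j\}
\]
over the column space $V$ of $D$. This function is not strongly convex, so in the analysis we add a \emph{barrier}: an even, convex, twice continuously differentiable $B:\R^N\to[0,\infty)$ with $B(v)/\|v\|\to\infty$ as $\|v\|\to\infty$. Let $\bar v$ minimize $\ell+B$ over $V$. The gradient of $B$ vanishes wherever $B$ does, so
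\begin{equation}\label{agree}
\bar v=\check v\quad\text{if }B(\bar v)=0\text{ or }B(\check v)=0.
\end{equation}

\begin{lem}[Concentration of the Tilted Fit]\label{conc}
Let $z_j=\xi_jt_j$ with $t\in\R^N$ fixed, and let $\Pi$ be the orthogonal projector onto $V$. Suppose that for some $\omega>0$,
\begin{equation}\label{curv}
\sum_j\rho''(|t_j|+|v_j|)u_j^2+u^T\nabla^2B(v)u\ge\omega\|u\|^2\qquad\text{for all }u,v\in V.
\end{equation}
\begin{enumerate}
\item[(1)] For $u\in\R^N$ and $x>0$, $P(|u^T\bar v|>x)\le2\exp\{-\omega^2x^2/(32\|\Pi u\|^2)\}$.
\item[(2)] Let $\phi_j(\xi,x)$ have a continuous derivative $\phi_j'$ in $x$, and let $\phi_j(-\xi,-x)=-\phi_j(\xi,x)$. Then
\[
\E\Bigl\{\sum_j\phi_j(\xi_j,\bar v_j)\Bigr\}^2\le\sum_j\E\bigl\{2\phi_j(\xi_j,\bar v_j)^2+8\omega^{-2}\phi_j'(\xi_j,\bar v_j)^2\bigr\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We start with three observations.

\emph{Symmetry.} Replacing $(\xi,\zeta)$ by $(-\xi,-\zeta)$ replaces $\bar v$ by $-\bar v$. Hence $u^T\bar v$ and $\sum_j\phi_j(\xi_j,\bar v_j)$ have mean zero.

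\emph{Smoothness.} By (\ref{curv}) and the implicit function theorem, $\bar v$ is continuously differentiable in $\zeta\in\R^N$. Its Jacobian $Q$ is the inverse of the Hessian of $\ell+B$ on $V$, extended by zero. So $Q$ is symmetric and $0\preceq Q\preceq\Pi/\omega$.

\emph{Deletion.} Remove the $j$th summand from $\ell$, and let $\bar v^{(j)}$ be the minimizer of least norm over $V$ of what remains of $\ell+B$. It exists by the growth of $B$, and it does not depend on $(\xi_j,\zeta_j)$. For either value of $\xi_j$, put
\[
\zeta_j^*=-\rho'(\xi_jt_j-\bar v^{(j)}_j)\in(-1,1).
\]
When $\zeta_j=\zeta_j^*$, the removed summand has zero gradient at $\bar v^{(j)}$, and therefore $\bar v=\bar v^{(j)}$.

(1) For a bounded variable $F>0$ with supremum $b$,
\[
\Ent F^2\le\E\{F^2\log(F^2/b^2)-F^2+b^2\}\le2\E(b-F)^2\le2(\sup F-\inf F)^2 .
\]
The first inequality holds for any $b>0$. The second holds because $x^2\log x^2-x^2+1$ vanishes at $1$ together with its derivative, and has second derivative at most $4$ on $(0,1]$.

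Take $F=\exp(\tau u^T\bar v/2)$ and freeze all variables except $(\xi_j,\zeta_j)$. The two curves $\zeta_j\mapsto\bar v$, one for each sign $\xi_j$, both pass through $\bar v^{(j)}$. With $\partial_j=\partial/\partial\zeta_j$, it follows that
\[
\sup F-\inf F\le\sum_{\xi_j=\pm1}\int_{-1}^1|\partial_jF|\,d\zeta_j=4\E_j|\partial_jF|,
\]
where $\E_j$ averages over $(\xi_j,\zeta_j)$. Since $\partial_jF=\tau F(Qu)_j/2$, (F1) gives
\[
\Ent F^2\le32\sum_j\E(\partial_jF)^2\le8\tau^2\omega^{-2}\|\Pi u\|^2\,\E F^2.
\]
The last part of (F1) now yields the tail bound.

(2) Let $R=\sum_i\phi_i(\xi_i,\bar v_i)$, $G_j=R-\phi_j(\xi_j,\bar v_j)$ and $R_j=\sum_{i\ne j}\phi_i(\xi_i,\bar v_i^{(j)})$. Then $R_j$ does not depend on $(\xi_j,\zeta_j)$, and it is the value of $G_j$ at $\zeta_j=\zeta_j^*$. Hence $|G_j-R_j|\le\int_{-1}^1|\partial_jG_j|\,d\zeta_j$, so $\E(G_j-R_j)^2\le4\E(\partial_jG_j)^2$. By (F1),
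\[
\E R^2\le\sum_j\E\{2\phi_j(\xi_j,\bar v_j)^2+8(\partial_jG_j)^2\}.
\]
Put $g_i=\phi_i'(\xi_i,\bar v_i)$. Then $\partial_jG_j$ is the $j$th entry of $(Q-\mathrm{diag}\,Q)g$. Both $Q$ and $\mathrm{diag}\,Q$ lie between $0$ and $I/\omega$, so their difference has norm at most $1/\omega$. Thus $\sum_j(\partial_jG_j)^2\le\omega^{-2}\|g\|^2$.
\end{proof}

The next lemma treats a single matching.

\begin{lem}[Thresholded Residuals]\label{one}
Let $D$ be deterministic and satisfy Assumption (C). Let $y=D\beta^\star+z$ with $z_j=\xi_j(\delta_j+e_j)$, where $\xi,\zeta,\delta,e$ are independent. Suppose that the $e_j$ are i.i.d.\ with a fixed law and $\E e_1^2\le2\sigma^2$, and that $\delta$ is exchangeable with $\|\delta\|_0\le s=o(N)$. Then there are events $\mathcal E$ with $P(\mathcal E)\to1$ such that $\E\|\check v\|^21_{\mathcal E}\le Cd$ and, for all fixed $u\in\R^N$ and $\lambda\ge1$,
\[
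\E\Bigl[\sum_ju_j\{T_\lambda(z_j-\check v_j)-\xi_j\delta_j\}\Bigr]^21_{\mathcal E}\le C\|u\|^2\Bigl[\frac{\lambda^2s}N+\E e_1^21\{|e_1|\ge\lambda/2\}+e^{-c\lambda^2}\Bigr].
\]
The constants $c,C>0$ depend only on $\theta$ and $\sigma$.
\end{lem}

\begin{proof}
Let $t=\delta+e$, and let $S$ be the support of $\delta$. We first find a barrier, a constant $\omega$ and an event $\mathcal G$ determined by $(\delta,e)$ with two properties: (\ref{curv}) holds on $\mathcal G$, and $\mathcal E=\mathcal G\cap\{\bar v=\check v\}$ occurs wpg1.

\emph{Case (C1).} Put $\eta=\theta^2/16$, and take $N$ so large that $s\le(\eta\theta/8)^2N\le\eta N$. If $u\in V$ and $|J|\le4\eta N$, then $\|u_J\|_1\le\theta\sqrt N\|u\|/2$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{spread}
\|u_{J^c}\|_1\ge\theta\sqrt N\|u\|/2\qquad\text{and}\qquad\|u_{J^c}\|\ge\theta\|u\|/2.
\end{equation}
Let $\mathcal G=\{\|e\|^2\le3\sigma^2N\}$. Wpg1, $\mathcal G$ occurs and at most $2\eta N$ indices have $|\zeta_j|>1-\eta$. The $j$th summand of $\ell(v)-\ell(0)$ is always at least $-2|v_j|$. For $j\notin S$ it is at least $(1-|\zeta_j|)|v_j|-1-2|e_j|$. So by (\ref{spread}), wpg1,
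\[
0\ge\ell(\check v)-\ell(0)\ge\bigl(\eta\theta\sqrt N/2-2\sqrt s\bigr)\|\check v\|-(1+4\sigma)N .
\]
This gives $\|\check v\|\le R\sqrt N$ with $R=4(1+4\sigma)/(\eta\theta)$. Take
\begin{equation}\label{barrier}
B(v)=N(\|v\|^2/N-R^2)_+^3 .
\end{equation}
Then $\bar v=\check v$ wpg1 by (\ref{agree}).

We check (\ref{curv}) on $\mathcal G$. If $\|v\|^2\ge(R^2+1)N$, then $\nabla^2B(v)\succeq6I$. Otherwise $\sum_{j\notin S}(|t_j|+|v_j|)^2\le\eta M^2N$, where $M^2=2(3\sigma^2+R^2+1)/\eta$. So $|t_j|+|v_j|\le M$ for all but $2\eta N$ indices. By (\ref{spread}), (\ref{curv}) holds with $\omega=\rho''(M)\theta^2/4$.

\emph{Case (C2).} Let $\mathcal G$ be the event that $\sum_{j:|t_j|\le2\sigma}u_j^2\ge\|u\|^2/8$ for all $u\in V$. Given its size, $S$ is uniformly distributed. We may thus realize it as the index set of the $|S|$ smallest among i.i.d.\ uniform variables $U_j\in(0,1)$ that are independent of $e$. Wpg1 it is then disjoint from $\{j:U_j>1/2,\ |e_j|\le2\sigma\}$. Indices belong to the latter set independently, with a common probability of at least $1/4$. Apply (F2) to the outer products of the rows of an orthonormal basis of $V$, summed over this set. This gives $P(\mathcal G^c)\le d\,e^{-1/(32h)}+o(1)\to0$.

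Take $B(v)=\sum_j(|v_j|-1)_+^3$. Its $j$th summand has second derivative at least $6$ when $|v_j|\ge2$. So (\ref{curv}) holds on $\mathcal G$ with $\omega=\rho''(2\sigma+2)/8$. On $\mathcal G$, Lemma \ref{conc}(1) gives
\[
P(\max_j|\bar v_j|>1\mid\delta,e)\le2Ne^{-\omega^2/(32h)}\to0.
\]
Again $\bar v=\check v$ wpg1 by (\ref{agree}).

\emph{The two bounds.} Condition on $(\delta,e)\in\mathcal G$. Integrating the tail in Lemma \ref{conc}(1) gives
\begin{equation}\label{mom}
\E(\bar v_j^2\mid\delta,e)\le C\,\Pi_{jj}\le C,\qquad \E(\bar v_j^21\{|\bar v_j|\ge\lambda/2\}\mid\delta,e)\le Ce^{-c\lambda^2}.
\end{equation}
The first bound of the lemma follows because $\tr\Pi=d$.

For the second, apply Lemma \ref{conc}(2) to $\phi_j(\xi,x)=u_j\{T_\lambda(\xi t_j-x)-\xi\delta_j\}$. To meet the smoothness requirement, convolve $T_\lambda$ with an even smooth kernel and let the support of the kernel shrink. The conclusion then holds with $\phi_j'^2$ replaced by $u_j^21\{|z_j-\bar v_j|\ge\lambda\}$.

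If $j\in S$, then $|T_\lambda(z_j-\bar v_j)-\xi_j\delta_j|\le\lambda+|e_j|+|\bar v_j|$. If $j\notin S$, then $T_\lambda(z_j-\bar v_j)^2$ and the indicator are both at most
\[
(\xi_je_j-\bar v_j)^21\{|\xi_je_j-\bar v_j|\ge\lambda\}\le4e_j^21\{|e_j|\ge\lambda/2\}+4\bar v_j^21\{|\bar v_j|\ge\lambda/2\}.
\]
By (\ref{mom}), the conditional second moment of $\sum_j\phi_j(\xi_j,\bar v_j)$ is at most
\[
C\sum_ju_j^2\bigl[1\{j\in S\}(\lambda^2+e_j^2)+e_j^21\{|e_j|\ge\lambda/2\}+e^{-c\lambda^2}\bigr].
\]
Take expectations, using that $S$ is independent of $e$ and $P(j\in S)\le s/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Since $w^c\perp\one$, we have $w^c=LL^+w^c$. Put $u^{(k)}=\Delta_kL^+w^c$. Then
\[
a^T(\hat\beta^c-\tilde\beta)=(w^c)^T(\tilde\mu-\mu^\star)=\sum_{k=1}^3(u^{(k)})^T(\hat\delta^{(k)}-\Delta_k\mu^\star),
\]
and $\sum_k\|u^{(k)}\|^2=(w^c)^TL^+w^c\le6\|w^c\|^2$ by (\ref{gap}).

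Fix $k$. The pairs $(\mu_i^\star,\epsilon_i)$ are exchangeable. Swapping the endpoints of the $j$th edge changes the signs of the $j$th entries of $\Delta_k\mu^\star$ and $\Delta_k\epsilon$, and changes nothing else. So $(\Delta_k\mu^\star,\Delta_k\epsilon)$ has the law of $((\xi_j\delta_j)_j,(\xi_je_j)_j)$, where $(\delta,e)$ is a copy of it independent of $\xi$. The edges are disjoint, so $\delta$ is exchangeable, $\|\delta\|_0\le s$, and the $e_j$ are i.i.d.\ copies of $\epsilon_1-\epsilon_2$. Lemma \ref{one} therefore bounds the $k$th summand. Finally, $\E e_1^21\{|e_1|\ge\lambda/2\}\le8\E\epsilon_1^21\{|\epsilon_1|\ge\lambda/4\}$.
\end{proof}

Theorem \ref{main} needs two lemmas on random designs. The first adapts the resolvent method of \citet{BSS} and \citet{SV}. \citet{CSV} used that method to discard a fixed fraction of a sample.

\begin{lem}[Discarding a Few Rows]\label{trim}
If $d=o(n)$, there is a random set $J$ with $\E|J|\le10\sqrt{nd}$ such that $\|\sum_{i\notin J}Z_iZ_i^T\|\le5n$ wpg1.
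\end{lem}

\begin{proof}
Put $\varphi=\sqrt{d/n}$, and start from $A=0$ and $x=\sqrt{nd}$. We process $Z_1,\dots,Z_n$ in turn, keeping $G=(xI-A)^{-1}\succ0$ and $\tr G\le\varphi$. Let $q_i=Z_i^TG^2Z_i/\tr G^2$. If $Z_i^TGZ_i\le1/2$ and $q_i\le1/(8\varphi)$, add $Z_iZ_i^T$ to $A$ and $4q_i$ to $x$. Otherwise put $i$ in $J$. Given the past, $q_i$ has mean one and $Z_i^TGZ_i$ has mean at most $\varphi$. So $P(i\in J)\le10\varphi$.

Suppose that $i\notin J$. By the Sherman--Morrison formula, $G'=(G^{-1}-Z_iZ_i^T)^{-1}$ satisfies $G\preceq G'\preceq2G$ and $\tr G'\le\tr G+2q_i\tr G^2$. Raising $x$ turns each eigenvalue $g\le2\varphi$ of $G'$ into $g/(1+4q_ig)\le g-2q_ig^2$. As $\tr G'^2\ge\tr G^2$, the new trace is at most $\tr G$, as required.

The increments of $x$ have conditional mean at most $4$ and conditional second moment at most $2/\varphi$. By Chebyshev's inequality for martingales, the final value of $x$ is at most $\sqrt{nd}+4n+O_P(\sqrt{n/\varphi})$. This is at most $5n$ wpg1, and $A\prec xI$.
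\end{proof}

\begin{lem}[Regularity of the Retained Design]\label{design}
In each case of Theorem \ref{main}, let $I$ be the set of observations kept, and let $W_i=(1,Z_i^T)^T$. Then $\lambda_{\min}(\sum_{i\in I}W_iW_i^T)\ge\{1-o_P(1)\}n$. Moreover, wpg1 the three differenced designs satisfy (C1) with a fixed $\theta$ under (A1), and have rank $d$ and $h\le4b_n^2/N$ under (A2).
\end{lem}

\begin{proof}
The statements depend only on column spaces and on the $Z_i$, so take $\Sigma=I_d$.

Assume (A1). The same uniform integrability holds for $W_1$ and for $Z_1-Z_2$. By (F4), for each fixed $K$ and uniformly over unit vectors $b$,
\[
\frac1n\sum_{i\in I}(b^TW_i)^2\ge\E f_K(b^TW_1)-o_P(1)-K^2\,\frac{n-m}n .
\]
Letting $n\to\infty$ and then $K\to\infty$ proves the first claim.

Now fix $K$ with $\E f_K\{b^T(Z_1-Z_2)\}\ge1$ for all unit $b$. Let $D$ be one of the differenced designs formed from the first $m$ observations. Its rows are i.i.d., so by (F4), wpg1, $\sum_jf_K(D_j^Tb)\ge3N/4$ for all unit $b$. Note that $f_K(x)\le\min(K^2,K|x|)$. Hence every matrix $D'$ that differs from $D$ in at most $n-m=o(n)$ rows satisfies $\|D'b\|_1\ge N/(2K)$ for all unit $b$, once $n$ is large.

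If $\|\sum_iZ_iZ_i^T\|\le Cn$, then $\|D\|^2\le2Cn$, and (C1) holds without screening. In general, the set $J$ of Lemma \ref{trim} has $|J|\le n-m$ wpg1, by Markov's inequality. Replace the members of $J$ among the first $m$ observations by later observations outside $J$. The resulting differenced designs $D'$ obey the lower bound above and $\|D'\|^2\le10n$. So $\min_k\theta(\Delta_kX)$ is bounded below for this tuple, and hence for the maximizing one.

Assume (A2). Wpg1 all $\|Z_i\|\le b_n$. The truncated vectors $W_11\{\|Z_1\|\le b_n\}$ and $(Z_1-Z_2)1\{\|Z_1\|,\|Z_2\|\le b_n\}$ have second moment matrices within $o(1)$ of $I_{d+1}$ and $2I_d$ in operator norm. Their squared norms are $o(n/\log n)$. By (F2), the first claim holds, and wpg1 each differenced design has $D^TD\succeq NI_d$. This gives $h\le4b_n^2/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All the estimators are equivariant under linear changes of the covariates, so take $\Sigma=I_d$ and $\|a\|=1$. After the shuffle, $X$, $\mu^\star$ and $\epsilon$ are independent, and $\mu^\star$ is exchangeable. The tuple kept depends on $X$ alone. By Lemma \ref{design}, Theorem \ref{fixed} applies to this tuple conditionally on $X$, for all $X$ in a set of probability tending to one. Since $r_n\to0$,
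\[
a^T(\tilde\beta-\beta^\star)=(w^c)^T\epsilon+o_P(\|w^c\|),
\]
where $w^c$ is computed from the observations kept and extended by zeros to $\R^n$. Also $a^T(\hat\beta^O-\beta^\star)=(w^O)^T\epsilon$.

Let $w$ be $w^c$ or $w^O$. Then $w^TXa=1$, and $n\|w\|^2\le1+o_P(1)$ by Lemma \ref{design}. Under Assumption (A), $\E(a^TZ_1)^21\{|a^TZ_1|>\eta\sqrt n\}\to0$ for every $\eta>0$. So $\|Xa\|^2/n\topr1$, and
\[
n\|w-Xa/n\|^2=n\|w\|^2-2+\|Xa\|^2/n\le o_P(1).
\]
Hence $n\|w\|^2\topr1$. Since $\epsilon$ is independent of $X$, we also get
\[
\sqrt n\,w^T\epsilon=n^{-1/2}\sum_i(a^TZ_i)\epsilon_i+o_P(1).
\]
This proves the first assertion. The sum satisfies Lindeberg's condition, because for every $K$
\[
\E(a^TZ_1)^2\epsilon_1^21\{|a^TZ_1\epsilon_1|>\eta\sqrt n\}\le\E\epsilon_1^21\{|\epsilon_1|>K\}+\sigma^2\E(a^TZ_1)^21\{|a^TZ_1|>\eta\sqrt n/K\}.
\]
Its limit is therefore $N(0,\sigma^2)$. The Cram\'er--Wold device gives the statement about $A_n$.

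As $a^T(X_c^TX_c)^{-1}a=\|w^c\|^2$, it remains to show that $\hat\sigma\topr\sigma$. In the notation of Lemma \ref{one}, the triangle inequality gives
\[
\Bigl|\sqrt m\,\hat\sigma-\Bigl\{\sum_j\min(e_j^2,\lambda^2)\Bigr\}^{1/2}\Bigr|\le\|\check v\|+\lambda\sqrt s=o_P(\sqrt n).
\]
Since $\lambda\to\infty$ and $\E e_1^2=2\sigma^2$, we have $m^{-1}\sum_j\min(e_j^2,\lambda^2)\topr\sigma^2$.

The eigenvalue bound in the last sentence of the theorem follows from (F3) for sub-Gaussian designs, and from the law of large numbers for a fixed law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Give the entries of $\beta^\star$ and the first $s$ entries of $\mu^\star$ independent $N(0,\tau^2)$ priors, and set the other entries of $\mu^\star$ to zero. Let $X_{(1)}$ and $X_{(2)}$ consist of the first $s$ and the last $n-s$ rows of $X$. The posterior law of $a^T\beta^\star$ is normal with variance
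\[
V_\tau=a^T\bigl\{\tau^{-2}I_d+(\sigma^2+\tau^2)^{-1}X_{(1)}^TX_{(1)}+\sigma^{-2}X_{(2)}^TX_{(2)}\bigr\}^{-1}a .
\]
Among intervals of a given length, a normal law gives most mass to the centered one. So the supremum in the theorem is at least $P(\sqrt{nV_\tau}\,|g|>x\sigma\|a\|_*)$.

Let $\tau\to\infty$. If $n-s\ge d$, then $V_\tau$ increases to $\sigma^2a^T(X_{(2)}^TX_{(2)})^{-1}a$, which has the law of $\sigma^2\|a\|_*^2/\chi^2_\nu$. Otherwise $a$ almost surely lies outside the row space of $X_{(2)}$, and $V_\tau\to\infty$. This proves the inequality. If $(s+d)/n\not\to0$, then $\nu/n\to c<1$ along a subsequence, and the bound tends to $P(|g|>x\sqrt c)>P(|g|>x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bias}]
The estimators are symmetric in the observations, so we may give $\mu^\star$ a uniformly random support. Let $\Pi$ project onto the span of the last $d-1$ columns of $X$. Given $\eta=(\eta_i)$, this span is a uniformly distributed subspace of the space of vectors supported on the $n_+\sim n/2$ indices with $\eta_i=1$. For a fixed vector $y$ in that space,
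\[
\Pi y=by+\sqrt{b(1-b)}\,\|y\|U .
\]
Here $b$ has the beta law with parameters $(d-1)/2$ and $(n_+-d+1)/2$, and $U$ is uniform among the unit vectors of that space orthogonal to $y$. Thus $b=\{1+o_P(1)\}d/n_+$ and $\|U\|_\infty=O_P(\sqrt{\log n/n})$. If $\|y\|_\infty\le2$, it follows that $\|\Pi y\|_\infty=O_P(\sqrt{d\log n/n})=o_P(1)$.

Put $r=\eta-\Pi\eta$. Then $\|r\|_\infty\le1+o_P(1)$, $\|r\|^2=\{1+o_P(1)\}n$, and
\[
\one^Tr=\one^T\eta-\|\Pi\eta\|^2=O_P(\sqrt n)-\{1+o_P(1)\}d .
\]
The hat matrix of $X$ is $\Pi+rr^T/\|r\|^2$, and $r^T(\mu^\star+\epsilon)=o_P(n)$. So all least squares residuals are at most $2+o_P(1)$ in absolute value. Wpg1 they are below $\lambda$. In that case $\hat\mu=0$, both estimators equal least squares, and $\hat\beta_1-\hat\beta_1^O=r^T\mu^\star/\|r\|^2$. Given $X$, the variable $r^T\mu^\star$ has mean $(s/n)\one^Tr$ and variance at most $s$. The claim follows.
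\end{proof}

For symmetric designs we use the following \emph{sign flip}. Multiply each $(X_i,Y_i,\zeta_i)$ by an independent sign $\xi_i$. This leaves $\check\beta$, $\bar\beta$ and $\hat\beta^O$ unchanged. The new covariates and slopes have their original law and are independent of $\xi$, while the noise becomes $\xi_i(\mu_i^\star+\epsilon_i)$.

\begin{proof}[Proof of Corollary \ref{prop}]
Let $D=\Delta_kX\Sigma^{-1/2}$ in part (1) and $D=X\Sigma^{-1/2}$ in part (2). Write $N$ for the number of rows of $D$, so that eventually $d\le(1-\eta)N$ for some $\eta>0$. By (F3), wpg1 $\|D\|\le C_1\sqrt N$ for a constant $C_1\ge1$. For a unit vector $b$, the entries of $Db$ are independent with densities bounded by a constant $C_2$. The formula for the volume of an $\ell_1$ ball gives, for $0<x<1$,
\[
P(\|Db\|_1\le2xN)\le(4C_2xN)^N/N!\le(4eC_2x)^N .
\]
The unit sphere has an $(x/C_1)$-net with at most $(3C_1/x)^d$ points. The union bound over this net is at most $(12eC_1C_2x^\eta)^N$, which tends to zero for a small fixed $x$. So wpg1 $\|Db\|_1\ge2xN-xN$ for all unit $b$, and $\theta(D)\ge x/C_1$.

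Part (1) now follows from Theorem \ref{fixed}, conditionally on $X$. For part (2), shuffle, flip the signs, and apply Lemma \ref{one} with $\delta=\mu^\star$, $e=\epsilon$ and $u=w^O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Take $\sigma=1$, and let $w$ be $w^O$ or $w^c$. With $\beta^\star$ known, $z=\mu^\star+\epsilon$ is observed, and estimating the oracle contrast is the same as estimating $w^T\mu^\star$. We use the usual two-point prior for sparse normal means. Let $\pi=s/(2n)$ and $M^2=2\log\{(1-\pi)/\pi\}\ge\log(n/s)$. Let the $\mu_i^\star$ be i.i.d., equal to $M$ with probability $\pi$ and to $0$ otherwise. Then $\|\mu^\star\|_0\le s$ wpg1.

Given the data, the $\mu_i^\star$ are independent. The probability $p_i$ that $\mu_i^\star=M$ has odds $e^{M(z_i-M)}$, so
\[
\E\min(p_i,1-p_i)\ge P(\mu_i^\star=M,\ z_i\le M)=\pi/2 .
\]
By rotation invariance, $w/\|w\|$ is uniform on the unit sphere of $\R^n$ or of $\one^\perp$, and it is independent of $z$. Hence wpg1 the set $I=\{i:|w_i|\ge\|w\|/(2\sqrt n)\}$ has at least $n/2$ elements. By Chebyshev's inequality, wpg1 $\sum_{i\in I}\min(p_i,1-p_i)\ge s/16$.

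Let $\mathcal Q(U)$ be the largest mass that the law of $U$ gives to an interval of length $l=M\|w\|/(4\sqrt n)$. The Kolmogorov--Rogozin inequality \citep{Rog} states that $\mathcal Q(\sum_iU_i)\le C_0[\sum_i\{1-\mathcal Q(U_i)\}]^{-1/2}$ for independent $U_i$, with $C_0$ absolute. Under the posterior, $1-\mathcal Q(w_i\mu_i^\star)=\min(p_i,1-p_i)$ for $i\in I$. So wpg1, every interval of length $2cM\|w\|\sqrt{s/n}=8c\sqrt s\,l$ contains $w^T\mu^\star$ with posterior probability at most $4C_0(8c\sqrt s+1)/\sqrt s$. This is below $1/2$ for small $c$ and large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Take $\Sigma=I_d$, flip the signs, and condition on the new design and on the batches. When all batches have rank $d$, the variables $a^T(\check\beta^{[l]}-\beta^\star)$ are independent, and each is odd in $(\xi,\zeta)$. They are all positive or all negative with probability at most $2^{1-M}\le\gamma$. This proves the coverage claim.

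(1) Let $I=\{i:|z_i|\le1\}$, so that $|I|\ge\alpha n\ge Cd$. Choose $K_1\ge1$, depending on $K$, with $\E f_{K_1}(b^TZ_1)\ge3/4$ for all unit $b$. By (F3), (F4) and the bounded differences inequality, the following hold for all unit $b$, outside an event of probability $Ce^{-c\alpha n}$:
\[
n/2\le\|Xb\|^2\le2n,\qquad\sum_{i\in I}(X_i^Tb)^2\le2|I|,\qquad\sum_{i\in I}f_{K_1}(X_i^Tb)\ge|I|/2 .
\]
Fix such a design, and use the barrier (\ref{barrier}) with $N=n$ and $R=1$. If $\|v\|^2\ge2n$, then $\nabla^2B(v)\succeq6I_n$. If $v\in V$ and $\|v\|^2<2n$, then $\sum_{i\in I}v_i^2\le8|I|$. So at most $|I|/(4K_1^2)$ indices in $I$ have $|v_i|>6K_1$. For $u=Xb$ with $\|b\|=1$, the other indices in $I$ contribute at least $|I|/4\ge\alpha\|u\|^2/8$ to $\sum_iu_i^2$. Thus (\ref{curv}) holds with $\omega=\rho''(1+6K_1)\alpha/8$.

Apply Lemma \ref{conc}(1) over a $1/2$-net of the unit sphere of $V$. For $C$ large, this gives
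\[
P(\|\bar v\|>\sqrt n\mid X)\le2\cdot5^de^{-\omega^2n/128}\le2e^{-c\alpha^2n}.
\]
Off this event $\check v=\bar v$, by (\ref{agree}). Finally, $a^T(\check\beta-\beta^\star)=(w^O)^T\check v$ and $\|w^O\|^2\le2\|a\|^2/n$. So Lemma \ref{conc}(1) with $u=w^O$ gives the stated bound.

(2) By Chernoff's bound for sampling without replacement, every batch has at least a fraction $\alpha/2$ of its indices in $I$, outside an event of probability $Me^{-\alpha\lfloor n/M\rfloor/8}$. Apply part (1) to each batch, with $x^2=\log(4M/\gamma)$. Its exceptional event includes rank deficiency. For $C'$ large, the remaining error probabilities sum to at most $\gamma/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Batson et~al.(2012)]{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41:1704--1721, 2012.

\bibitem[Bellec et~al.(2022)]{BSZ} P.~C. Bellec, Y.~Shen and C.-H. Zhang. Asymptotic normality of robust $M$-estimators with convex penalty. \emph{Electron. J. Stat.}, 16, 2022. arXiv:2107.03826.

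\bibitem[Beyhum(2019)]{Bey} J.~Beyhum. Inference robust to outliers with $\ell_1$-norm penalization. arXiv:1906.01302, 2019.

\bibitem[Boucheron et~al.(2013)]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Charikar et~al.(2017)]{CSV} M.~Charikar, J.~Steinhardt and G.~Valiant. Learning from untrusted data. In \emph{Proc. STOC}, 2017.

\bibitem[Chaudhuri et~al.(2011)]{CMS} K.~Chaudhuri, C.~Monteleoni and A.~D. Sarwate. Differentially private empirical risk minimization. \emph{J. Mach. Learn. Res.}, 12:1069--1109, 2011.

\bibitem[d'Orsi et~al.(2021)]{DNS} T.~d'Orsi, G.~Novikov and D.~Steurer. Consistent regression when oblivious outliers overwhelm. In \emph{Proc. ICML}, 2021. arXiv:2009.14774.

\bibitem[El~Karoui(2018)]{EK} N.~El~Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. \emph{Probab. Theory Related Fields}, 170:95--175, 2018.

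\bibitem[Fan et~al.(2018)]{FTS} J.~Fan, R.~Tang and X.~Shi. Partial consistency with sparse incidental parameters. \emph{Statist. Sinica}, 28:2633--2655, 2018. arXiv:1210.6950.

\bibitem[Friedman(2008)]{Fri} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195(910), 2008.

\bibitem[He and Shao(2000)]{HS} X.~He and Q.-M. Shao. On parameters of increasing dimensions. \emph{J. Multivariate Anal.}, 73:120--135, 2000.

\bibitem[Honor\'e and Powell(1994)]{HP} B.~E. Honor\'e and J.~L. Powell. Pairwise difference estimators of censored and truncated regression models. \emph{J. Econometrics}, 64:241--278, 1994.

\bibitem[Kuchibhotla et~al.(2024)]{KBW} A.~K. Kuchibhotla, S.~Balakrishnan and L.~Wasserman. The HulC: confidence regions from convex hulls. \emph{J. R. Stat. Soc. Ser. B}, 86:586--622, 2024.

\bibitem[Lei et~al.(2018)]{LBE} L.~Lei, P.~J. Bickel and N.~El~Karoui. Asymptotics for high dimensional regression $M$-estimates: fixed design results. \emph{Probab. Theory Related Fields}, 172:983--1079, 2018.

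\bibitem[Louart(2026)]{Lou} C.~Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034, 2026.

\bibitem[Mammen(1989)]{Mam} E.~Mammen. Asymptotics with increasing dimension for robust regression with applications to the bootstrap. \emph{Ann. Statist.}, 17:382--400, 1989.

\bibitem[Marcus et~al.(2018)]{MSS} A.~W. Marcus, D.~A. Spielman and N.~Srivastava. Interlacing families IV: bipartite Ramanujan graphs of all sizes. \emph{SIAM J. Comput.}, 47:2488--2509, 2018.

\bibitem[Neyman and Scott(1948)]{NS} J.~Neyman and E.~L. Scott. Consistent estimates based on partially consistent observations. \emph{Econometrica}, 16:1--32, 1948.

\bibitem[Portnoy(1985)]{Por} S.~Portnoy. Asymptotic behavior of $M$ estimators of $p$ regression parameters when $p^2/n$ is large; II. Normal approximation. \emph{Ann. Statist.}, 13:1403--1417, 1985.

\bibitem[Rogozin(1961)]{Rog} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.}, 6:94--97, 1961.

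\bibitem[She and Owen(2011)]{SO} Y.~She and A.~B. Owen. Outlier detection using nonconvex penalized regression. \emph{J. Amer. Statist. Assoc.}, 106:626--639, 2011.

\bibitem[Srivastava and Vershynin(2013)]{SV} N.~Srivastava and R.~Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.}, 41:3081--3111, 2013.

\bibitem[Tropp(2012)]{Tro} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12:389--434, 2012.

\bibitem[Vershynin(2018)]{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Xie et~al.(2025)]{XGL} D.~Xie, C.~Gao and J.~Lafferty. Confidence intervals for linear models with arbitrary noise contamination. arXiv:2511.07605, 2025.

\end{thebibliography}
\end{document}
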